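# Unique continuation for multi-term time-fractional equations: a short proof in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Nakamura proved unique continuation for multi-term time-fractional equations of order less than two with time-dependent coefficients. We give a short, self-contained proof of their theorem using integration by parts, Plancherel's theorem and Stirling's formula. The substitution $t=T(1-e^{-y})$ sends the final time to infinity and turns each fractional derivative into a Fourier multiplier times an exponential. A single Carleman estimate, with weight linear in $y$, then reaches the whole time interval. The proof needs only Lipschitz principal coefficients and bounded lower-order terms.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open and connected, let $0<T<\infty$, and let $2>\alpha=\alpha_1>\dots>\alpha_m>0$. We consider
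$$
Pu=\sum_{j=1}^m q_j(t)\,\partial_t^{\alpha_j}u-a(t,x):\nabla^2u,
\qquad a:\nabla^2=\sum_{j,k=1}^n a_{jk}\partial_{x_j}\partial_{x_k}.
$$
Throughout, $\nabla$ is the gradient in $x$, and functions may be complex valued.

For $\operatorname{Re}z>0$ put $k_z(t)=t_+^{z-1}/\Gamma(z)$, so that $k_z*k_w=k_{z+w}$ and $k_{z+1}'=k_z$. If $0<\beta<2$ and $v$ vanishes for $t$ near $-\infty$, its Caputo derivative is
$$
\partial_t^\beta v=k_{2-\beta}*\partial_t^2v .
$$
This equals $k_{1-\beta}*\partial_tv$ for $\beta<1$, and $\partial_t v$ for $\beta=1$. The operator is *causal*: its values for $t<t_0$ depend only on the values of $v$ for $t<t_0$. On compactly supported functions it is the Fourier multiplier $(i\tau)^\beta$.

As in [LN2], $H^{\alpha,2}(\mathbb R^{1+n})=H^\alpha(\mathbb R;L^2(\mathbb R^n))\cap L^2(\mathbb R;H^2(\mathbb R^n))$. On a cylinder, $H^{\alpha,2}$ denotes the space of restrictions.

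**Theorem.** *Let $a$ be real, symmetric, positive definite and locally Lipschitz on $[0,T]\times\Omega$. Let $q_1,\dots,q_m$ be Lipschitz on $[0,T]$, with $q_1>0$. Suppose that $u\in H^{\alpha,2}((-\infty,T)\times\Omega)$ vanishes for $t<0$ and satisfies*
$$
|Pu|\le K(x)\,(|u|+|\nabla u|)\quad\text{a.e. in }(0,T)\times\Omega, \tag{1}
$$
*where $K$ is locally bounded in $\Omega$. If $u=0$ in $(0,T)\times\omega$ for some nonempty open $\omega\subset\Omega$, then $u=0$ in $(0,T)\times\Omega$.*

### Previous results

The main theorem of Lin and Nakamura [LN2, Theorem 1.1] is the following special case: $a$ is smooth, the $q_j$ are positive constants, and $Pu=\ell_1u$ for a first-order spatial operator $\ell_1$ with smooth coefficients. Their hypothesis that $u$ is "supported on $\{t\ge0\}$" means that its zero extension lies in $H^{\alpha,2}((-\infty,T)\times\Omega)$, as they spell out in [LN3, Theorem 1.1]. Their local result [LN2, Theorem 1.2] follows by applying the theorem on a shorter time interval.

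Earlier work treated the order $1/2$ [XCY, CLN], and a single order in $(0,1)$ with the Laplacian [LN1]. Other methods cover one space dimension [LY, LLY], restricted orders [LHY], or time-independent coefficients with a homogeneous condition on the whole boundary [JLLY, JLPY]. The sequel [LN3] applies the method of [LN2] to the problem without an initial condition, and remarks that the $q_j$ may depend on $x$. Those two variants are not treated here.

To my knowledge, the argument of [LN2] is the only earlier proof of that theorem in full. It makes a Holmgren change of variables mixing $t$ and $x$, and adds an auxiliary variable following Treves. It proves a subelliptic estimate by anisotropic pseudodifferential calculus and Gårding's inequality. It converts this into Carleman estimates, separately for $\alpha<4/3$ and $\alpha\ge4/3$. Finally, it maps a cube onto $\mathbb R^n$ and repeats the estimates along an infinite sequence of Holmgren transformations.

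### What is new

The proof below uses none of those steps and quotes no Carleman estimate or uniqueness theorem. It has three parts.

1. We prove an elliptic estimate for $\mu-a(x):\nabla^2$, where $\mu$ is a complex number, by integration by parts (§2).
2. In the variable $y=-\log(1-t/T)$, Plancherel's theorem turns this into a Carleman estimate for $P$ (§§3–4). All orders are handled at once.
3. That estimate propagates vanishing on $0<y<Y$ to vanishing on $0<y<cY$ at nearby points, with $c>0$ independent of $Y$. We let $Y\to\infty$ (§5).

The same proof gives the weaker hypotheses stated above: Lipschitz $a$, the inequality (1), and time-dependent $q_j$, of which $q_2,\dots,q_m$ may be complex.

The individual tools are classical. Section 2 is the usual convexified-weight computation [H, Chapter VIII], with a parameter added. Lemma 2 is the Mellin transform formula for fractional derivatives; compare [P, Chapter 2]. Freezing coefficients with a partition of unity is standard, and weights that degenerate at the final time are familiar from parabolic control theory [FI]. The contribution is their combination, in particular the use of logarithmic time to remove the globalization argument.

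## 2. An elliptic estimate with a complex parameter

Fix an annulus $A=\{r<|x|<R\}$ with $0<r<R$, and numbers $\Lambda\ge1$ and $0<\theta<\pi$. Consider real symmetric Lipschitz matrices $a(x)$ on $A$ with
$$
\Lambda^{-1}|\xi|^2\le a\xi\cdot\xi\le\Lambda|\xi|^2\quad(\xi\in\mathbb R^n),\qquad |\nabla a|\le\Lambda. \tag{2}
$$
In this section, norms are in $L^2(A)$.

**Lemma 1.** *There are $\gamma\ge1$, $s_0$ and $C$, depending only on $A,\Lambda,\theta$, such that the weight $\phi(x)=\gamma^{-1}e^{-\gamma|x|}$ satisfies*
$$
(s^2+|\mu|)\|e^{s\phi}v\|+s\|e^{s\phi}\nabla v\|+\|e^{s\phi}\nabla^2v\|
\le Cs^{1/2}\|e^{s\phi}(\mu-a:\nabla^2)v\| \tag{3}
$$
*whenever $a$ satisfies (2), $|\arg\mu|\le\theta$, $s\ge s_0$ and $v\in C_c^\infty(A)$.*

*Proof.* The condition on $\mu$ is used only through the inequality
$$
|X_1+\mu X_2|\ge\cos(\theta/2)\,(X_1+|\mu|X_2)\qquad(X_1,X_2\ge0), \tag{4}
$$
which follows by projecting onto the bisector of the angle between $1$ and $\mu$.

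Put $\nu=x/|x|$ and $\rho=se^{-\gamma|x|}$, so that $s\nabla\phi=-\rho\nu$ and $\nabla\rho=-\gamma\rho\nu$. We always take $s$ so large that $\rho\ge\gamma^2$ on $A$. Until $\gamma$ is fixed, all constants are independent of $\gamma$. Set
$$
\kappa=a\nu\cdot\nu\ge\Lambda^{-1},\qquad b=-\rho\,a\nu,\qquad p=\kappa\rho^2,\qquad d=\gamma\kappa\rho .
$$
Differentiating once gives
$$
\begin{gathered}
\partial_jb_l=\gamma\rho\,\nu_j(a\nu)_l+O(\rho),\qquad \operatorname{div}b=d+O(\rho),\\
b\cdot\nabla p=2\gamma\kappa^2\rho^3+O(\rho^3),\qquad |d|+|\nabla d|+|\nabla\rho|=O(\rho^2).
\end{gathered} \tag{5}
$$
Let $w=e^{s\phi}v$ and $Lw=\operatorname{div}(a\nabla w)$, and define
$$
F=(\mu-L)w+2b\cdot\nabla w+(d-p)w .
$$
By the product rule,
$$
F=e^{s\phi}(\mu-a:\nabla^2)v+O(|\nabla w|+\rho|w|). \tag{6}
$$
Finally, put
$$
I=\int\rho^3|w|^2,\qquad E=I+\int\rho\,\big(|\nabla w|^2+|\mu||w|^2\big).
$$

*Step 1: an energy estimate.* Multiply $F$ by $\rho\bar w$ and integrate by parts:
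$$
\int\rho\,a\nabla w\cdot\nabla\bar w+\mu\int\rho|w|^2
=\int\rho F\bar w-\int\bar w\,(a\nabla\rho+2\rho b)\cdot\nabla w+\int\rho(p-d)|w|^2 .
$$
By (5), the right side is $O(\|F\|I^{1/2}+E^{1/2}I^{1/2})$. Applying (4) to the left side, and then Young's inequality, gives
$$
E\le C(I+\|F\|^2). \tag{7}
$$

*Step 2: the cross term.* Put $V=\operatorname{Re}\mu-p$ and split $F=F_1+F_2$, where
$$
F_1=-Lw+Vw,\qquad F_2=2b\cdot\nabla w+dw+i(\operatorname{Im}\mu)w .
$$
Since $\int F_1\bar w$ is real, $\operatorname{Im}\mu$ does not contribute to $\operatorname{Re}\int F_1\bar F_2$. Integration by parts gives
$$
\begin{aligned}
\operatorname{Re}\int F_1\bar F_2
={}&\int\Big[2\operatorname{Re}\sum_{j,k,l}a_{jk}(\partial_jb_l)\,\partial_kw\,\partial_l\bar w+(b\cdot\nabla p)|w|^2\Big]\\
&+\int(d-\operatorname{div}b)\big(a\nabla w\cdot\nabla\bar w+V|w|^2\big)\\
&+\int\Big[\operatorname{Re}(\bar w\,a\nabla w\cdot\nabla d)-\big((b\cdot\nabla)a\big)\nabla w\cdot\nabla\bar w\Big].
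\end{aligned}
$$
By (5), the last two integrals are $O(E)$, and the first equals
$$
2\gamma\int\big(\rho\,|a\nu\cdot\nabla w|^2+\kappa^2\rho^3|w|^2\big)+O(E).
$$
Using (7), we obtain
$$
\|F\|^2\ge2\operatorname{Re}\int F_1\bar F_2\ge4\gamma\Lambda^{-2}I-C(I+\|F\|^2).
$$
Fix $\gamma\ge 1$ with $4\gamma\Lambda^{-2}\ge C+1$. Then $I\le C\|F\|^2$, and so $E\le C\|F\|^2$ by (7). Now that $\gamma$ is fixed, $\rho$ is comparable to $s$. Hence
$$
s^2\|w\|+s\|\nabla w\|\le Cs^{1/2}\|F\|. \tag{8}
$$

*Step 3: the remaining terms.* The definition of $F$ and (8) give $\|(\mu-L)w\|\le Cs^{1/2}\|F\|$. By (4),
$$
|\mu|\|w\|^2\le C\Big|\int\bar w\,(\mu-L)w\Big| .
$$
Thus $|\mu|\|w\|$, and hence also $\|Lw\|$, is at most $Cs^{1/2}\|F\|$. Next,
$$
\operatorname{Re}\int Lw\,\Delta\bar w=\operatorname{Re}\sum_l\int\partial_l(a\nabla w)\cdot\nabla\partial_l\bar w
\ge\Lambda^{-1}\|\nabla^2w\|^2-C\|\nabla w\|\|\nabla^2w\|,
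$$
so $\|\nabla^2w\|\le C(\|Lw\|+\|\nabla w\|)$. Altogether,
$$
W:=(s^2+|\mu|)\|w\|+s\|\nabla w\|+\|\nabla^2w\|\le Cs^{1/2}\|F\|.
$$
The error term in (6) has norm at most $Cs^{-1}W$, so it is absorbed for large $s$. The left side of (3) is at most $CW$ by the product rule. ∎

## 3. Logarithmic time

Rescaling $t$ preserves the hypotheses of the theorem, so from now on $T=1$. Put
$$
t=1-e^{-y},\qquad dy=\frac{dt}{1-t}.
$$
We regard functions of $t<1$ as functions of $y\in\mathbb R$ without renaming them. The interval $0<t<1$ becomes $0<y<\infty$. Define
$$
M_j=(1-t)^{\alpha_j}\partial_t^{\alpha_j},\qquad g_j(z)=\frac{\Gamma(z+\alpha_j)}{\Gamma(z)} .
$$

**Lemma 2.** *If $v$ is smooth with compact support in $\{t<1\}$ and $\operatorname{Re}z>0$, then*
$$
\int_{\mathbb R} e^{-zy}M_jv\,dy=g_j(z)\int_{\mathbb R} e^{-zy}v\,dy .
$$

*Proof.* Write $\beta=\alpha_j$. The left side is
$$
\int_{-\infty}^1(1-t)^{z+\beta-1}\partial_t^\beta v\,dt
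=\Gamma(z+\beta)\,(k_{z+\beta}*k_{2-\beta}*\partial_t^2v)(1)=\Gamma(z+\beta)\,(k_z*v)(1),
$$
with convolutions taken in $t$. The integral on the right side is $\Gamma(z)(k_z*v)(1)$. ∎

We also need the asymptotics
$$
g_j(z)=z^{\alpha_j}+O(|z|^{\alpha_j-1})\quad(\operatorname{Re}z\ge1),\qquad
g_j'(z)=O(|z|^{\alpha_j-1})\quad(\operatorname{Re}z\ge2). \tag{9}
$$
The first is Stirling's formula for a ratio of Gamma functions [DLMF, §5.11(iii)]. The second follows from Cauchy's estimate for $g_j(z)-z^{\alpha_j}$ on discs of radius one.

## 4. The Carleman estimate

Suppose $\bar A\subset\Omega$. Choose $\Lambda$ so that $a(t,\cdot)$ satisfies (2) for all $t\in[0,1]$. Since $\alpha<2$, we can fix $\theta$ with $\alpha\pi/2<\theta<\pi$. Let $\phi$ be the weight from Lemma 1.

For $Y\ge1$, put $\bar y=\min\{\max\{y,0\},Y\}$ and define
$$
Q_j(y)=e^{\alpha_j\bar y}q_j(1-e^{-\bar y}),\qquad \tilde a(y,x)=a(1-e^{-\bar y},x),
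$$
$$
P_Y=\sum_jQ_j(y)M_j-\tilde a(y,x):\nabla^2,\qquad \psi(y,x)=\phi(x)-y/Y .
$$
Then $P_Y=P$ for $0<y<Y$. The coefficients of $P_Y$ are bounded and uniformly Lipschitz in $y\in\mathbb R$, and $\inf Q_1>0$. The constants below may depend on $Y$, but **$\phi$ does not**.

**Proposition 3.** *For each $Y\ge1$ there are $C$ and $s_1$ such that*
$$
s\|e^{s\psi}v\|+\|e^{s\psi}\nabla v\|\le Cs^{-1/2}\|e^{s\psi}P_Yv\| \tag{10}
$$
*for all $s\ge s_1$ and $v\in C_c^\infty(\mathbb R_y\times A)$. The norms are in $L^2(\mathbb R\times A,\,dy\,dx)$.*

*Proof.* Put $\lambda=s/Y$, $z=\lambda+i\tau$ and $f=e^{-\lambda y}v$. A hat denotes the unitary Fourier transform in $y$, with dual variable $\tau$. Let $G_j$ be the Fourier multiplier with symbol $g_j(z)$. By Lemma 2,
$$
e^{-\lambda y}P_Yv=\mathcal Pf,\qquad\text{where}\quad \mathcal P=\sum_jQ_j(y)G_j-\tilde a(y,x):\nabla^2 .
$$
Write $\|w\|_s=\|e^{s\phi}w\|$ and
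$$
N(w)^2=s^4\|w\|_s^2+s^2\|\nabla w\|_s^2+\|\nabla^2w\|_s^2+\sum_j\|G_jw\|_s^2 .
$$
It suffices to prove that $N(f)\le Cs^{1/2}\|\mathcal Pf\|_s$.

*Step 1: frozen coefficients.* For $\sigma\in\mathbb R$, let $\mathcal P_\sigma$ be $\mathcal P$ with its coefficients frozen at $y=\sigma$. The Fourier transform turns $\mathcal P_\sigma$ into $\mu-\tilde a(\sigma,x):\nabla^2$. By (9) and $|z|\ge s/Y$,
$$
\mu=\sum_jQ_j(\sigma)g_j(z)=Q_1(\sigma)\,z^\alpha\,(1+o(1))\qquad(s\to\infty),
$$
uniformly in $\sigma$ and $\tau$. For large $s$ we therefore have $|\arg\mu|\le\theta$ and $|g_j(z)|\le C|\mu|$. Apply Lemma 1 to $\hat w(\tau,\cdot)$, square, and integrate in $\tau$. This gives, uniformly in $\sigma$,
$$
N(w)\le Cs^{1/2}\|\mathcal P_\sigma w\|_s\qquad\big(w\in C_c^\infty(\mathbb R\times A)\big). \tag{11}
$$

*Step 2: a partition of unity.* Fix a Schwartz function $\chi$ on $\mathbb R$ with $\int|\chi|^2=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put
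$$
h=s^{1-\alpha/4},\qquad \chi_\sigma(y)=h^{1/2}\chi(h(y-\sigma)).
$$
For a family of functions $w_\sigma$, write $\|w_\sigma\|_*^2=\int_{\mathbb R}\|w_\sigma\|_s^2\,d\sigma$. Integrating first in $\sigma$ shows that
$$
\|\chi_\sigma w\|_*=\|w\|_s,\qquad \|(y-\sigma)\chi_\sigma w\|_*\le Ch^{-1}\|w\|_s . \tag{12}
$$
We claim that the commutators satisfy
$$
\|[G_j,\chi_\sigma]f\|_*\le Ch^{-1}N(f). \tag{13}
$$
The Fourier transform of $[G_j,\chi_\sigma]f$ is
$$
(2\pi)^{-1/2}\int e^{-i\sigma\xi}\,\widehat{\chi_0}(\xi)\,\big(g_j(z)-g_j(z-i\xi)\big)\,\hat f(\tau-\xi,x)\,d\xi .
$$
Plancherel's theorem in $y$ and in $\sigma$, followed by a shift of $\tau$, gives
$$
\|[G_j,\chi_\sigma]f\|_*^2=\iiint|\widehat{\chi_0}(\xi)|^2\,|g_j(z+i\xi)-g_j(z)|^2\,|\hat f(\tau,x)|^2e^{2s\phi}\,d\xi\,d\tau\,dx .
$$
For large $s$, we have $|\xi|\le h\le\lambda/2\le|z|/2$ on the support of $\widehat{\chi_0}$. There, by (9) and $\alpha<2$,
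$$
|g_j(z+i\xi)-g_j(z)|\le Ch|z|^{\alpha-1}\le Ch\,s^{\alpha/2-1}|z|^{\alpha/2}
=Ch^{-1}s|z|^{\alpha/2}\le Ch^{-1}(s^2+|z|^\alpha).
$$
Since $|z|^\alpha\le2|g_1(z)|$ for large $s$ and $\int|\widehat{\chi_0}|^2=1$, this proves (13).

*Step 3: averaging.* The function $\chi_\sigma$ commutes with $\nabla$. So (12), (13) and then (11) give
$$
N(f)\le\Big(\int N(\chi_\sigma f)^2\,d\sigma\Big)^{1/2}+Ch^{-1}N(f)
\le Cs^{1/2}\|\mathcal P_\sigma(\chi_\sigma f)\|_*+Ch^{-1}N(f).
$$
Now write
$$
\mathcal P_\sigma(\chi_\sigma f)=\chi_\sigma\mathcal Pf+\chi_\sigma(\mathcal P_\sigma-\mathcal P)f+\sum_jQ_j(\sigma)[G_j,\chi_\sigma]f .
$$
The Lipschitz bounds give
$$
|(\mathcal P_\sigma-\mathcal P)f|\le C|y-\sigma|\Big(|\nabla^2f|+\sum_j|G_jf|\Big).
$$
Using (12) and (13) again, we conclude that
$$
N(f)\le Cs^{1/2}\|\mathcal Pf\|_s+Cs^{1/2}h^{-1}N(f).
$$
Here $N(f)$ is finite and $s^{1/2}h^{-1}=s^{(\alpha-2)/4}\to0$. The last term is therefore absorbed for large $s$. ∎

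## 5. Proof of the theorem

Let $Z$ be the set of points of $\Omega$ that have a neighbourhood $U$ with $u=0$ in $(0,1)\times U$. It is open and nonempty. We shall prove that
$$
x_0\in Z\ \text{ and }\ \overline{B(x_0,R)}\subset\Omega\quad\Longrightarrow\quad B(x_0,R/2)\subset Z. \tag{14}
$$
This makes $Z$ closed in $\Omega$, and so $Z=\Omega$ by connectedness.

Take $x_0=0$, and choose $0<r<R/4$ such that $u=0$ for $|x|<2r$. Let $A=\{r<|x|<R\}$ and let $\phi$ be as in §4. Let $\phi_*$ be the value of $\phi$ on $|x|=R/2$. Note that $0<\phi\le1$ and that $\phi$ is strictly decreasing in $|x|$.

*Cutting off.* Fix $Y\ge1$. Choose $\eta\in C_c^\infty(B(0,R))$ equal to $1$ on $B(0,R/2)$. Choose a smooth $\zeta(t)$ equal to $1$ for $t\le1-e^{-Y}$ and to $0$ for $t\ge1-e^{-Y-1}$. Then $v=\zeta\eta u$ belongs to $H^{\alpha,2}(\mathbb R^{1+n})$ and has compact support in $[0,1)\times A$.

Estimate (10) applies to $v$ for $s\ge\max\{s_1,Y\}$, with both sides finite. To see this, mollify $v$ in $(t,x)$. This gives $v_\varepsilon\in C_c^\infty((-1,1)\times A)$ converging to $v$ in $H^{\alpha,2}$. The functions $v_\varepsilon$, $\nabla v_\varepsilon$ and $P_Yv_\varepsilon$ vanish for $t<-1$. They converge to $v$, $\nabla v$ and $P_Yv$ in $L^2((-1,1)\times A,\,dt\,dx)$. On this set the measure
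$$
e^{2s\psi}\,dy\,dx=e^{2s\phi}(1-t)^{2s/Y-1}\,dt\,dx
$$
has bounded density, so we may pass to the limit in (10).

*Estimating the right side of (10).* Split $\mathbb R_y\times A$ into three parts.

- For $y<0$, causality gives $P_Yv=0$.
- On $D=\{0<y<Y,\ r<|x|<R/2\}$ we have $v=u$, and causality gives $P_Yv=Pu$. Hence $|P_Yv|\le C(|v|+|\nabla v|)$ there, by (1).
- On the rest of $\{y>0\}$, either $|x|\ge R/2$ or $y\ge Y$. In the first case $\psi\le\phi\le\phi_*$, and in the second $\psi\le0<\phi_*$. So $e^{s\psi}\le e^{(s-Y)\phi_*}e^{Y\psi}$ on this part.

The norm $\|e^{Y\psi}P_Yv\|$ is finite, by the density formula above with $s=Y$. Thus (10) yields
$$
s\|e^{s\psi}v\|+\|e^{s\psi}\nabla v\|\le Cs^{-1/2}\big(\|e^{s\psi}v\|+\|e^{s\psi}\nabla v\|+e^{s\phi_*}\big),
$$
with $C$ independent of $s$.

*Conclusion.* For large $s$ the first two terms on the right are absorbed, leaving
$$
\|e^{s(\psi-\phi_*)}v\|\le Cs^{-3/2}.
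$$
Letting $s\to\infty$ shows that $v=0$ almost everywhere on $\{\psi>\phi_*\}$. Therefore $u=0$ on the set
$$
\{\,r<|x|<R/2,\quad 0<y<Y(\phi(x)-\phi_*)\,\}\subset D .
$$
For $r<|x|<R/2$, the number $\phi(x)-\phi_*$ is positive and independent of $Y$. Letting $Y\to\infty$ through the integers gives $u=0$ on this annulus for all $y>0$, that is, for $0<t<1$. Since $u$ already vanishes for $|x|<2r$, this proves (14) and the theorem. ∎

**Remark.** The hypothesis $\alpha<2$ keeps $z^\alpha$ away from the negative real axis, and it makes the freezing error $s^{(\alpha-2)/4}$ small. It cannot be dropped. Take $\alpha=2$, $\Omega=(0,1)$ and $T=1/2$, and let $g$ be smooth with support $[0,\infty)$. The wave $u=g(t+x-1)$ vanishes for $t<0$ and in $(0,T)\times(0,1/2)$, but not in $(0,T)\times\Omega$.

## References

Theorem numbers for [LN2] and [LN3] refer to the arXiv versions.

[CLN] J. Cheng, C.-L. Lin, G. Nakamura, *Unique continuation property for the anomalous diffusion and its application*, J. Differential Equations 254 (2013).

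[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 5.

[FI] A. V. Fursikov, O. Yu. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.

[H] L. Hörmander, *Linear Partial Differential Operators*, Springer, 1963.

[JLLY] D. Jiang, Z. Li, Y. Liu, M. Yamamoto, *Weak unique continuation property and a related inverse source problem for time-fractional diffusion-advection equations*, arXiv:1607.05917.

[JLPY] D. Jiang, Z. Li, M. Pauron, M. Yamamoto, *Uniqueness for fractional nonsymmetric diffusion equations and an application to an inverse source problem*, arXiv:2103.01692.

[LHY] Z. Li, X. Huang, M. Yamamoto, *Carleman estimates for the time-fractional advection-diffusion equations and applications*, arXiv:1704.06011.

[LLY] Z. Li, Y. Liu, M. Yamamoto, *Inverse source problem for a one-dimensional time-fractional diffusion equation and unique continuation for weak solutions*, arXiv:2112.01018.

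[LN1] C.-L. Lin, G. Nakamura, *Unique continuation property for anomalous slow diffusion equation*, Comm. Partial Differential Equations 41 (2016); arXiv:1312.7639.

[LN2] C.-L. Lin, G. Nakamura, *Unique continuation property for multi-terms time fractional diffusion equations*, Math. Ann. 373 (2019); arXiv:1710.02384.

[LN3] C.-L. Lin, G. Nakamura, *Classical unique continuation property for multi-terms time fractional diffusion equations*, arXiv:2105.04794.

[LY] Z. Li, M. Yamamoto, *Unique continuation principle for the one-dimensional time-fractional diffusion equation*, arXiv:1806.06164.

[P] I. Podlubny, *Fractional Differential Equations*, Academic Press, 1999.

[XCY] X. Xu, J. Cheng, M. Yamamoto, *Carleman estimate for a fractional diffusion equation with half order and application*, Appl. Anal. 90 (2011).
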